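\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{A family of maximum alternating rank-distance codes in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\def\ef{\mathbb{F}}
\def\gz{\mathbb{Z}}
\def\o{\omega}
\def\e{\epsilon}
\def\g{\gamma}
\def\l{\lambda}
\def\s{\sigma}
\def\t{\tau}
\def\ov{\overline}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}

\begin{document}
\maketitle

\begin{abstract}
In 1975 Delsarte and Goethals bounded the size of a set of alternating forms on an $n$-dimensional space whose pairwise differences have rank at least $d.$ For odd $n$ they constructed linear codes meeting the bound. We show that these are not the only maximum codes, for every odd $n\geq 5$ and every even $d$ with $4\leq d\leq n-1.$ Our codes exist over all fields of odd square order. They are additive, and none of them is equivalent to a linear code. The family is closed under duality. We also solve its equivalence problem: for given field, $n\geq 7$ and $d$ there are exactly $\varphi(n)/2$ classes.
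\end{abstract}

\section{Introduction}

Let $V$ be a vector space of dimension $n$ over a finite field $K.$ A bilinear form $B$ on $V$ is {\bf alternating} if $B(x,x)=0$ for all $x.$ Its rank is then even. For even $d,$ a set $\C$ of alternating forms is a {\bf $d$-code} if the difference of any two distinct members has rank at least $d.$ The code is {\bf additive} if it is a group under addition, and {\bf linear} if it is a $K$-subspace. Delsarte and Goethals \cite{DG} proved that for odd $n$ every $d$-code satisfies
\begin{equation}
\label{boundequ}
\vert\C\vert\leq\vert K\vert^{n(n+1-d)/2}.
\end{equation}
A code attaining (\ref{boundequ}) is called {\bf maximum.}

A semilinear bijection $g$ of $V$ with companion automorphism $\rho$ acts on forms by $(gB)(x,y)=B(g^{-1}x,g^{-1}y)^{\rho}.$ Codes $\C,\C'$ are {\bf equivalent} if $\C'=\l\, g\C+B_0$ for some such $g,$ some $\l\in K^{*}$ and some alternating form $B_0.$ For $n\geq 5$ these maps are all the isometries of the rank distance, see \cite{Wan}. When both codes are additive we can take $B_0=0.$

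The classical maximum codes are obtained by identifying $V$ with the extension field of degree $n$ of $K.$ Let $T$ be the trace and $\s$ a generator of the Galois group. Then the forms
\begin{equation}
\label{DGequ}
\sum_{i=d/2}^{(n-1)/2}T\bigl(a_i(x^{\s^i}y-xy^{\s^i})\bigr),\qquad a_i\in V,
\end{equation}
make up a maximum $d$-code (see \cite{DG} and Gow-Quinlan \cite{GQ}). These codes and their duals are linear. Their automorphisms and equivalences were studied by Longobardi, Lunardon, Trombetti and Zhou \cite{LLTZ}.

It is natural to ask whether there are other maximum codes. For unrestricted bilinear forms the corresponding question was answered for all distances by Sheekey \cite{Sh16,Sh20}, and new codes of symmetric forms appear in \cite{LLTZ}. Sheekey's twist imposes a norm condition on the quotient of the first and last coefficients of a linearized polynomial. This is not available for alternating forms, where each of those coefficients determines the other. At the two extreme distances $d=4$ and $d=n-1$ further examples are known, notably over $\ef_2,$ where they arise from quadratic APN functions (see \cite{CCZ} for those functions). For $6\leq d\leq n-3$ we know of no maximum code in the literature, over any field, other than the codes (\ref{DGequ}) and their duals.

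In this paper we construct new maximum codes for all odd $n$ and all nontrivial distances. Instead of twisting the extreme coefficients we double the number of coefficients and restrict each to a subspace of half the dimension. The subspaces are chosen so that the roots of the associated polynomial are duplicated in a quadratic extension. This halves the usual bound on the dimension of the radical, and a parity argument does the rest.

\subsection{The setting}
\label{settingsub}

Let $q=p^e$ be odd and let $n=2h+1\geq 5.$ We work with the fields
$$K=\ef_{q^2},\qquad L=\ef_{q^n},\qquad F=\ef_{q^{2n}}.$$
Our forms are $K$-bilinear forms on $V=F.$ Let $T:F\to K$ be the trace, $\Gamma$ the Galois group of $F\vert K,$ and $\s$ a generator of $\Gamma.$

Write $\ov{x}=x^{q^n}$ and fix $\o\in K^{*}$ with $\o^q=-\o.$ As $n$ is odd, $K\cap L=\ef_q$ and $\ov{\o}=-\o.$ Hence $F=L\oplus\o L$ and
\begin{equation}
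\label{eigenequ}
\o^iL=\lbrace c\in F\mid\ov{c}=(-1)^ic\rbrace .
\end{equation}
In particular $L$ and $\o L$ are invariant under all automorphisms of $F.$

\subsection{The codes}

\begin{Definition}
\label{familydef}
Let $d$ be even, $4\leq d\leq n-1,$ and put $r=n+1-d.$ For $a=(a_1,\dots,a_r)\in L^r$ let
\begin{equation}
\label{formequ}
B_a(x,y)=\sum_{i=1}^{r}T\bigl(\o^ia_i(x^{\s^i}y-xy^{\s^i})\bigr).
\end{equation}
The additive code $\lbrace B_a\mid a\in L^r\rbrace$ is denoted $\A(q,n,d,\s),$ or briefly $\A(d,\s).$
\end{Definition}

Note that $r$ is even and $2\leq r\leq n-3.$ The distance $d=2$ is omitted because the only maximum $2$-code is the space of all alternating forms.

\subsection{Results and organization}

Section \ref{polysection} contains the bound on the number of roots. In Section \ref{distancesection} we deduce that $\A(d,\s)$ is a maximum $d$-code (Theorem \ref{maxtheorem}). Section \ref{coefsection} describes the codes in coordinates and shows that the dual of $\A(d,\s)$ is equivalent to $\A(n+3-d,\s).$ In Section \ref{linearsection} we see that no member of the family is equivalent to a linear code (Theorem \ref{newtheorem}). The equivalences within the family are determined in Section \ref{equivsection} (Theorem \ref{equivtheorem}). Apart from basic algebra the proofs use only the bound (\ref{boundequ}) and Zsigmondy's theorem.

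\section{Polynomials with alternating coefficients}
\label{polysection}

The following fact goes back to Ore \cite{Ore}. We include the proof for completeness.

\begin{Lemma}
\label{orelemma}
Let $\theta$ be an automorphism of a field $E,$ with fixed field $K.$ Let $f(x)=\sum_{i=s}^{t}c_ix^{\theta^i},$ where $s\leq t$ are integers and the $c_i\in E$ are not all zero. Then the kernel of $f$ on $E$ has $K$-dimension at most $t-s.$
\end{Lemma}
\begin{proof}
After a substitution $x\mapsto x^{\theta^{-s}}$ we have $s=0.$ Use induction on $t,$ the case $t=0$ being clear. Suppose $f(u)=0$ for some $u\not=0.$ Then $f(ux)=\sum e_ix^{\theta^i},$ where the $e_i=c_iu^{\theta^i}$ are not all zero and have sum $0.$ It follows that $f(ux)=f_1(x^{\theta}-x),$ where
$$f_1(x)=\sum_{j=0}^{t-1}(e_{j+1}+\dots+e_t)x^{\theta^j}.$$
The coefficients of $f_1$ are not all zero, so its kernel has dimension at most $t-1.$ The kernel of $x\mapsto x^{\theta}-x$ is $K.$ The claim follows.
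\end{proof}

For coefficients lying alternately in $L$ and in $\o L$ the bound can be halved.

\begin{Lemma}
\label{halflemma}
Let $f(x)=\sum_{i=-r}^{r}c_ix^{\s^i},$ where $c_i\in\o^iL$ and not all $c_i$ vanish. Then the kernel of $f$ on $F$ has $K$-dimension at most $r.$
\end{Lemma}
\begin{proof}
Let $\xi$ be a square root of a nonsquare of $K.$ Since $n$ is odd, $\xi\notin F,$ and $E=F\oplus\xi F$ is a field. As $\xi^2$ is fixed by $\s,$ the map
$$\theta:u+\xi v\mapsto u^{\s}-\xi v^{\s}\qquad(u,v\in F)$$
is an automorphism of $E.$ The equation $v^{\s}=-v$ forces $v=0,$ because $\s$ has odd order. Thus the fixed field of $\theta$ is $K.$

Extend $f$ to $E$ by $\hat{f}(x)=\sum c_ix^{\theta^i}.$ By (\ref{eigenequ}),
$$\hat{f}(u+\xi v)=f(u)+\xi\sum_i(-1)^ic_iv^{\s^i}=f(u)+\xi\,\ov{f(\ov{v})}.$$
If $U$ is the kernel of $f$ on $F,$ then the kernel of $\hat{f}$ is $U\oplus\xi\ov{U}.$ It has $\vert U\vert^2$ elements. Lemma \ref{orelemma} gives $2\dim_KU\leq 2r.$
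\end{proof}

The map $f$ in Lemma \ref{halflemma} is a Laurent polynomial over $L$ in the semilinear map $x\mapsto\o x^{\s}.$ From this point of view the lemma is an instance of the rank bounds for quotients of skew polynomial rings in Sheekey \cite{Sh20}, for a central polynomial of degree $2.$ What matters for us is that $\o^iL=\o^{-i}L.$ This makes the condition on the coefficients compatible with skew symmetry.

\section{The minimum distance}
\label{distancesection}

\begin{Theorem}
\label{maxtheorem}
$\A(q,n,d,\s)$ is a maximum $d$-code of alternating forms in dimension $n$ over $\ef_{q^2}.$
\end{Theorem}
\begin{proof}
The forms (\ref{formequ}) are $K$-bilinear and alternating, and $a\mapsto B_a$ is additive. Since $T$ is invariant under $\s$ and $\o^{\s}=\o,$ we have $B_a(x,y)=T(f_a(x)y),$ where $f_a(x)=\sum_{i=-r}^rc_ix^{\s^i}$ and
\begin{equation}
\label{cequ}
c_0=0,\qquad c_i=\o^ia_i,\qquad c_{-i}=-\o^ia_i^{\s^{-i}}\qquad(1\leq i\leq r).
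\end{equation}
The trace form is nondegenerate, so the radical of $B_a$ is the kernel of $f_a.$

Let $a\not=0.$ By Lemma \ref{halflemma} the radical has dimension at most $r.$ This dimension is odd, as $n$ is odd and the rank is even. But $r$ is even, so the dimension is at most $r-1.$ Hence $B_a$ has rank at least $n-r+1=d.$

In particular $a\mapsto B_a$ is injective. The code therefore has $q^{nr}=\vert K\vert^{n(n+1-d)/2}$ elements, which is the bound (\ref{boundequ}).
\end{proof}

\section{Coordinates and duality}
\label{coefsection}

Each $K$-bilinear form on $F$ has a unique representation
$$B(x,y)=\sum_{\g\in\Gamma}T(b_{\g}x^{\g}y),\qquad b_{\g}=b_{\g}(B)\in F.$$
It is alternating if and only if $b_{\g^{-1}}=-b_{\g}^{\g^{-1}}$ for all $\g.$ The map $B\mapsto(b_{\s},b_{\s^2},\dots,b_{\s^h})$ is therefore a $K$-linear bijection from the alternating forms onto $F^h.$ For a code $\C$ let $\C_{\g}=\lbrace b_{\g}(B)\mid B\in\C\rbrace.$

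\begin{Proposition}
\label{coefprop}
Let $\A=\A(d,\s)$ and $m=\min(r,n-1-r),$ so that $2\leq m\leq h.$ For $1\leq i\leq h$ we have
$$\A_{\s^i}=\A_{\s^{-i}}=\begin{cases}\o^iL&\text{if }i\leq m,\\ \lbrace 0\rbrace&\text{if }i>m\text{ and }r<h,\\ F&\text{if }i>m\text{ and }r>h.\end{cases}$$
The image of $\A$ in $F^h$ is the direct product $\A_{\s}\times\dots\times\A_{\s^h}.$
\end{Proposition}
\begin{proof}
Put $a_j=0$ for $j>r.$ By (\ref{cequ}),
$$b_{\s^i}(B_a)=\o^ia_i-\o^{n-i}a_{n-i}^{\s^i}\qquad(1\leq i\leq h).$$
Each $a_j$ occurs in only one of these expressions. This gives the direct product.

If $r\leq h,$ then $m=r,$ the second term is always absent, and the first is present exactly for $i\leq m.$ If $r>h,$ then the first term is always present, and the second is present exactly for $i>n-1-r=m.$ As $i$ and $n-i$ have different parity, $\o^iL+\o^{n-i}L=F.$ All these spaces are $\Gamma$-invariant, so $\A_{\s^{-i}}=\A_{\s^i}.$
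\end{proof}

\begin{Corollary}
\label{inversecor}
$\A(d,\s^{-1})=\A(d,\s).$ If $n=5,$ then $\A(4,\s^2)=\o\A(4,\s).$
\end{Corollary}
\begin{proof}
The first statement is immediate. For $n=5$ the pair $(b_{\s},b_{\s^2})$ ranges over $\o L\times L$ on $\A(4,\s).$ Since $\s^4=\s^{-1},$ it ranges over $L\times\o L$ on $\A(4,\s^2).$
\end{proof}

Let $tr:F\to\ef_p$ be the absolute trace. The {\bf dual} $\C^{\perp}$ of an additive code is taken with respect to the nondegenerate pairing $\sum_{i=1}^htr(b_{\s^i}(B)b_{\s^i}(B')),$ which does not depend on the choice of $\s.$

\begin{Proposition}
$\A(d,\s)^{\perp}=\o\A(n+3-d,\s).$
\end{Proposition}
\begin{proof}
Replacing $d$ by $n+3-d$ replaces $r$ by $n-1-r.$ This preserves $m$ and interchanges the cases $r<h$ and $r>h.$ The trace of $\o$ from $F$ to $L$ is zero, so the orthogonal complement of $\o^iL$ in $F$ is $\o^{i+1}L.$ Now apply Proposition \ref{coefprop}.
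\end{proof}

\section{Non-linearity}
\label{linearsection}

For an additive code $\C$ the set $\lbrace\l\in K\mid\l\C\subseteq\C\rbrace$ is a subfield of $K,$ the {\bf field of linearity} of $\C.$ We have $g(\l B)=\l^{\rho}gB,$ and each subfield of $K$ is invariant under $\rho.$ Equivalent additive codes therefore have the same field of linearity.

\begin{Theorem}
\label{newtheorem}
The field of linearity of $\A(q,n,d,\s)$ is $\ef_q.$ Hence $\A(q,n,d,\s)$ is not equivalent to a linear code. In particular it is not equivalent to a code (\ref{DGequ}) or to the dual of such a code.
\end{Theorem}
\begin{proof}
The code is closed under multiplication by $\ef_q.$ By Proposition \ref{coefprop} its coefficients $b_{\s}$ fill $\o L.$ An element $\l$ of the field of linearity thus satisfies $\l\o L\subseteq\o L,$ so $\l\in K\cap L=\ef_q.$
\end{proof}

The smallest case is $\A(3,5,4,\s),$ an additive group of $3^{10}$ alternating $5\times 5$ matrices over $\ef_9$ whose nonzero members all have rank $4.$ The smallest case with $6\leq d\leq n-3$ is $\A(3,9,6,\s),$ which has $9^{18}$ elements.

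\section{Equivalences}
\label{equivsection}

We first reduce to equivalences of a very special shape. The Sylow argument follows the method used for semifields by G\"olo\u{g}lu and K\"olsch \cite{GK}.

\begin{Lemma}
\label{sylowlemma}
Let $\s,\t$ be generators of $\Gamma$ and suppose that $\A=\A(d,\s)$ and $\A'=\A(d,\t)$ are equivalent. Then there are $\l\in K^{*}$ and $\mu\in F^{*}$ such that
\begin{equation}
\label{monomialequ}
\A'_{\g}=\l\mu\mu^{\g}\A_{\g}\qquad\text{for all }\g\in\Gamma.
\end{equation}
\end{Lemma}
\begin{proof}
Write $\A'=\l\,g\A.$ Let $G$ and $G'$ be the stabilizers of $\A$ and $\A'$ in $GL_K(F).$ The action of linear maps on forms commutes with scalars, so $gGg^{-1}=G'.$ By (\ref{formequ}) both groups contain the multiplications by elements of $L^{*}.$

As $p$ is odd and $en\geq 3,$ Zsigmondy's theorem \cite{Zs} provides a prime $\ell$ modulo which $p$ has order $en.$ Then $\ell$ is odd, and $q^2$ has order $n$ modulo $\ell$ because $n$ is odd. It follows that the $\ell$-part of $\vert GL(n,q^2)\vert$ equals that of $q^{2n}-1,$ hence that of $q^n-1.$ The Sylow $\ell$-subgroup $S$ of $L^{*}$ is thus a Sylow subgroup of both $G$ and $G'.$ After composing $g$ with an element of $G'$ we may assume that $g$ normalizes $S.$

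An element of order $\ell$ has degree $n$ over $K,$ so $S$ and $K$ generate the field $F$ of multiplication maps. Conjugation by $g$ preserves $S$ and $K,$ and so induces an automorphism $\rho$ of $F.$ This means that $g^{-1}x=(\mu x)^{\rho^{-1}}$ for some $\mu\in F^{*}.$ Substituting, we obtain
$$b_{\g}(\l\,gB)=\l\mu\mu^{\g}\,b_{\g}(B)^{\rho}.$$
Each $\A_{\g}$ is one of $\lbrace 0\rbrace,L,\o L,F$ and is therefore invariant under $\rho.$
\end{proof}

\begin{Lemma}
\label{intervallemma}
Let $I=\lbrace-j,\dots,j\rbrace\subset\gz/n\gz,$ where $1\leq j<h.$ If $u$ is a unit and $uI=I,$ then $u=\pm 1.$
\end{Lemma}
\begin{proof}
We may assume $1\leq u\leq h.$ The set $I\setminus(I+u)=u(I\setminus(I+1))$ has exactly one element. On the other hand, as $I$ is an interval, it has $\min(u,\vert I\vert,n-\vert I\vert)$ elements. Since $3\leq\vert I\vert\leq n-2,$ we get $u=1.$
\end{proof}

\begin{Theorem}
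\label{equivtheorem}
Let $n\geq 7.$ Then $\A(d,\s)$ and $\A(d,\t)$ are equivalent if and only if $\t=\s^{\pm 1}.$ For given $q,n,d$ the family consists of exactly $\varphi(n)/2$ equivalence classes. For $n=5$ there is one class.
\end{Theorem}
\begin{proof}
In view of Corollary \ref{inversecor} it remains to consider equivalent codes $\A=\A(d,\s)$ and $\A'=\A(d,\t),$ where $n\geq 7$ and $\t=\s^u,$ $1\leq u\leq h,$ and to prove $u=1.$ Choose $\l,\mu$ as in Lemma \ref{sylowlemma}.

Suppose first that $m<h.$ By (\ref{monomialequ}) we have $\vert\A_{\g}\vert=q^n$ if and only if $\vert\A'_{\g}\vert=q^n.$ By Proposition \ref{coefprop} this says $uI=I$ for $I=\lbrace-m,\dots,m\rbrace.$ Lemma \ref{intervallemma} gives $u=1.$

Now suppose $m=h.$ Then $r=h=2k$ and $n=4k+1,$ where $k\geq 2.$ For $\g\not=1$ the space $\A_{\g}$ is $L$ or $\o L.$ Put $\e(\g)=1$ in the former case and $\e(\g)=-1$ in the latter, and define $\e'(\g)$ in the same way for $\A'.$ With $\kappa=\ov{\l}/\l$ and $\nu=\ov{\mu}/\mu,$ equations (\ref{eigenequ}) and (\ref{monomialequ}) give
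$$\e'(\g)=\kappa\nu\nu^{\g}\e(\g)\qquad(\g\not=1).$$
Comparison of the cases $\g=\s$ and $\g=\s^2$ shows $\nu^{\s}=\pm\nu.$ As $\s$ has odd order, $\nu^{\s}=\nu.$ The factor $\kappa\nu\nu^{\g}$ is thus independent of $\g,$ and $\e'=\e$ or $\e'=-\e.$

Let $J=\lbrace\pm 1,\dots,\pm k\rbrace\subset\gz/n\gz.$ We have $\e(\s^i)=1$ exactly for $i\in 2J.$ If $\e'=\e,$ then $uJ=J,$ and Lemma \ref{intervallemma} applied to $J\cup\lbrace 0\rbrace$ gives $u=1.$

If $\e'=-\e,$ then $2J=u\lbrace-(2k-1),-(2k-3),\dots,2k-1\rbrace.$ Hence $J$ is an arithmetic progression with difference $u,$ and $J\setminus(J+u)$ has only one element. However, as $1\leq u\leq 2k,$ this set contains $-k.$ It also contains $1$ if $u=1,$ and $-k+1$ if $u\geq 2.$ This is a contradiction.
\end{proof}

\section{Conclusion}

Over every field of odd square order, and for every odd dimension and every distance $4\leq d\leq n-1,$ there are additive maximum codes of alternating forms which are not equivalent to the Delsarte-Goethals codes, nor to any linear code. We determined their duals and their equivalences.

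The result has two limitations. The construction needs an element $\o\not=0$ with $\ov{\o}=-\o\not=\o,$ so it says nothing about fields of nonsquare order or of characteristic $2.$ Also, it produces only $\varphi(n)/2$ classes. We have not decided whether, for intermediate distances, the number of inequivalent maximum codes grows exponentially with $n.$

\begin{thebibliography}{99}

\bibitem{CCZ} C. Carlet, P. Charpin and V. Zinoviev, Codes, bent functions and permutations suitable for DES-like cryptosystems, {\it Des. Codes Cryptogr.} {\bf 15} (1998), 125--156.

\bibitem{DG} P. Delsarte and J.-M. Goethals, Alternating bilinear forms over $GF(q),$ {\it J. Combin. Theory Ser. A} {\bf 19} (1975), 26--50.

\bibitem{GK} F. G\"olo\u{g}lu and L. K\"olsch, An exponential bound on the number of non-isotopic commutative semifields, {\it Trans. Amer. Math. Soc.} {\bf 376} (2023), 1683--1716.

\bibitem{GQ} R. Gow and R. Quinlan, Galois extensions and subspaces of alternating bilinear forms with special rank properties, {\it Linear Algebra Appl.} {\bf 430} (2009), 2212--2224.

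\bibitem{LLTZ} G. Longobardi, G. Lunardon, R. Trombetti and Y. Zhou, Automorphism groups and new constructions of maximum additive rank metric codes with restrictions, {\it Discrete Math.} {\bf 343} (2020), 111871.

\bibitem{Ore} O. Ore, On a special class of polynomials, {\it Trans. Amer. Math. Soc.} {\bf 35} (1933), 559--584.

\bibitem{Sh16} J. Sheekey, A new family of linear maximum rank distance codes, {\it Adv. Math. Commun.} {\bf 10} (2016), 475--488.

\bibitem{Sh20} J. Sheekey, New semifields and new MRD codes from skew polynomial rings, {\it J. London Math. Soc.} {\bf 101} (2020), 432--456.

\bibitem{Wan} Z.-X. Wan, {\it Geometry of Matrices,} World Scientific, 1996.

\bibitem{Zs} K. Zsigmondy, Zur Theorie der Potenzreste, {\it Monatsh. Math. Phys.} {\bf 3} (1892), 265--284.

\end{thebibliography}

\end{document}
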